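# Weibel's conjecture, one fraction at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a noetherian scheme $X$ of dimension $d$ has no $K$-theory below degree $-d$, is $K_{-d}$-regular, and satisfies $K_{-d}(X)\cong H^d_{\rm cdh}(X,\mathbb Z)$. We blow up only ideals with two generators. Such a blow-up is derived equivalent to a ring of $2\times2$ matrices, so Bass's excision theorem applies to it. Zorn's lemma then reduces the theorem to valuation rings, where it follows from Hilbert's syzygy theorem.

## 1. Introduction

**Theorem.** *Let $X$ be a noetherian scheme of finite Krull dimension $d$. Then:*

* **(a)** $K_i(X)=0$ *for* $i<-d$;
* **(b)** $K_i(X)\to K_i(\mathbb A^r_X)$ *is an isomorphism for all* $i\le -d$ *and* $r\geq 0$;
* **(c)** $K_{-d}(X)\cong H^d_{\rm cdh}(X,\mathbb Z)$.

### Known proofs

Parts (a) and (b) answer a question of Weibel [We1, 2.9]. For schemes essentially of finite type over a field of characteristic zero, the Theorem is the main result of Cortiñas, Haesemeyer, Schlichting and Weibel [CHSW, Theorem 6.2]. Their proof uses resolution of singularities, cyclic homology, and the comparison theorems of Goodwillie and Cortiñas.

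Kerz, Strunk and Tamme proved the general case [KST, Theorem B and Corollary D]. Following [KS], they kill a negative $K$-class on a blow-up, using Raynaud–Gruson flattening. They control that blow-up by pro-cdh descent, which they prove with derived blow-ups and pro-excision for simplicial rings. Land and Tamme later simplified the excision step [LT].

The most direct proof I know is that of Kerz [Ke], which Kelly, Saito and Tamme adapt to non-noetherian schemes [KeST, §6]. It avoids the full pro-descent theorem, but still uses flattening, reductions of ideals and derived blow-ups. In [CHSW] and [KST], part (c) also needs cdh descent for homotopy $K$-theory, due originally to Haesemeyer and Cisinski [Ha, Ci].

### What is new

The statement is that of [KST], and the contribution is the proof, which uses none of the tools just listed.

Suppose that a class in $K_i(A)$, with $A$ a noetherian domain and $i<-\dim A$, is nonzero. Adjoin fractions to $A$ for as long as the class survives. The main point is that a class which dies in both $A[t]$ and $A[1/t]$ is already zero in $A$. The process therefore ends at a valuation ring, which has no negative $K$-theory.

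So we never need descent for a general blow-up. We need it only for $\operatorname{Spec}A[t]\cup\operatorname{Spec}A[1/t]\subset\mathbb P^1_A$, and only in nonpositive degrees. Lemma 2 reduces that case to classical excision. One induction, Proposition 4, then gives all three parts. To my knowledge, Lemma 2 and this use of it are new.

Several ingredients are borrowed.

* Lemma 1 uses Beilinson's tilting bundle [Be], in the manner of Van den Bergh [VdB].
* Lemma 3 is known [KM, Theorem 1.3]; we include a direct proof. Kelly and Morrow also use valuation rings to compute the cdh sheafification of $K$-theory.
* Step 1 of the induction is a form of the reduction to local rings in [KS].
* The use of Zorn's lemma imitates Chevalley's construction of valuation rings.
* A vanishing argument of similar shape to Proposition 4, but assuming pro-cdh descent, appears in [EM, §8].

## 2. Standard facts

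All schemes are quasi-compact and quasi-separated, and $K$ is nonconnective $K$-theory. For a presheaf of spectra $F$, we write $F_i=\pi_iF$ and $F(A)=F(\operatorname{Spec}A)$. For a closed subscheme $Z\subset X$, we write $F(X,Z)$ for the fibre of $F(X)\to F(Z)$. A spectrum is *connective* if its negative homotopy groups vanish.

We call $F$ *continuous* if each $F_i$ takes cofiltered limits of schemes with affine transition maps to colimits. A *Nisnevich square* is the cartesian square formed by an open subscheme $W\subset X$ and an étale map $U\to X$ that is an isomorphism over $(X\setminus W)_{\rm red}$.

We use three facts about $K$-theory.

**(K1)** $K$ is continuous and takes Nisnevich squares to homotopy cartesian squares [TT, 7.1, 7.2, 7.4]. An exact functor between categories of perfect complexes, over rings or schemes, induces an equivalence on $K$ if it is an equivalence on derived categories [TT, 1.9.8], [Sch].

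**(K2)** Let $I$ be a two-sided ideal in an associative ring $R$, and let $i\le0$. The relative group $K_i(R,I)$ depends only on the nonunital ring $I$, and is functorial in it. We denote it by $K_i(I)$. It vanishes if $I$ is nilpotent. The corner inclusion $I\to M_2(I)$ induces an isomorphism on $K_i$, by Morita invariance. See [Ba, XII.8.3] and [We2, II.2, III.4, IV.10].

**(K3)** For $n\geq1$, the group $K_{-n}(R)$ is a quotient of $K_0(R[y_1^{\pm1},\dots,y_n^{\pm1}])/K_0(R)$. This follows from Bass's definition [We2, III.4.1].

If $J\subset I$ are ideals of $R$ and $I/J$ is nilpotent, then (K2) and the fibre sequence $K(R,J)\to K(R,I)\to K(R/J,I/J)$ show that

$$K_i(J)\to K_i(I)\ \text{ is bijective for } i<0 \text{ and surjective for } i=0. \tag{1}$$

Part (c) also uses three general properties of the cdh topology. They do not involve $K$-theory and are stated in §6.

## 3. Blowing up two elements

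**Lemma 1.** *Let $B$ be a noetherian ring and $Y\subset\mathbb P^1_B$ any closed subscheme. Put $\mathcal T_Y=\mathcal O_Y\oplus\mathcal O_Y(1)$ and $\Lambda_Y=\operatorname{End}(\mathcal T_Y)$. Then $H^p(Y,\mathcal{E}nd\,\mathcal T_Y)=0$ for $p>0$, and the functor $-\otimes_{\Lambda_Y}\mathcal T_Y$ induces an equivalence $K(\Lambda_Y)\simeq K(Y)$.*

*Proof.* The separated scheme $\mathbb P^1_B$ is covered by two affine opens. So on quasi-coherent sheaves $H^p$ vanishes for $p\geq2$, and $H^1$ is right exact. For $k\ge-1$, the group $H^1(Y,\mathcal O_Y(k))$ is therefore a quotient of $H^1(\mathbb P^1_B,\mathcal O(k))=0$. This proves the first claim, since $\mathcal{E}nd\,\mathcal T_Y=\mathcal O_Y(-1)\oplus\mathcal O_Y^2\oplus\mathcal O_Y(1)$.

It follows that $\operatorname{Perf}(\Lambda_Y)\to\operatorname{Perf}(Y)$ is fully faithful, with image the thick subcategory generated by $\mathcal T_Y$. The exact sequences
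$$0\to\mathcal O_Y(k-1)\to\mathcal O_Y(k)^2\to\mathcal O_Y(k+1)\to0$$
show that this subcategory contains every $\mathcal O_Y(k)$. The powers of an ample line bundle generate $\operatorname{Perf}(Y)$ as a thick subcategory [Ne, 1.10 and 2.1]. So the functor is an equivalence, and (K1) applies. ∎

A **basic square** is a cartesian square
$$\begin{array}{ccc}E&\longrightarrow&Y\\ \downarrow&&\downarrow\\ Z&\longrightarrow&X\end{array}$$
with $X=\operatorname{Spec}B$ noetherian, of one of the following two kinds.

* **Closed square.** Here $Z=\operatorname{Spec}B/I$ and $Y=\operatorname{Spec}B/J$, where $I\cap J=0$.
* **Fraction square.** Here $B$ is a domain, $t=b/a$ for nonzero $a,b\in B$, and $Z=\operatorname{Spec}B/aB$. The scheme $Y\subset\mathbb P^1_B$ is the reduced closure of the point $t\in\mathbb P^1(\operatorname{Frac}B)$.

In a fraction square, $Y$ is integral and is covered by the open sets $\operatorname{Spec}B[t]$ and $\operatorname{Spec}B[1/t]$. In both kinds, $Y\to X$ is proper and is an isomorphism over $X\setminus Z$.

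**Lemma 2.** *For every basic square, the fibre of $K(X,Z)\to K(Y,E)$ is connective. Equivalently, $K_i(X,Z)\to K_i(Y,E)$ is bijective for $i<0$ and surjective for $i=0$.*

*Proof.* In a closed square, $I$ maps isomorphically onto the ideal of $E$ in $B/J$, so (K2) applies.

For a fraction square, put $\Lambda=\Lambda_Y$. Since $Y$ is integral, the sequence
$$0\to\mathcal{E}nd\,\mathcal T_Y\xrightarrow{\ a\ }\mathcal{E}nd\,\mathcal T_Y\to\mathcal{E}nd\,\mathcal T_E\to0$$
is exact. The vanishing of $H^1$ gives $\Lambda_E=\Lambda/a\Lambda$. The equivalences of Lemma 1 for $Y$ and $E$ commute with restriction, so $K(Y,E)\simeq K(\Lambda,a\Lambda)$.

Let $e\in\Lambda$ be the projection onto $\mathcal O_Y$. Pullback from $X$ to $Y$ corresponds to the functor $-\otimes_Be\Lambda$, and likewise modulo $a$. For $i\le0$, the map in the statement is thus the map
$$\iota:K_i(aB)\to K_i(a\Lambda)$$
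induced by the nonunital homomorphism $c\mapsto ce$.

The $B$-module $\Lambda$ is torsion-free, and it is finitely generated because $Y$ is projective over $B$. After inverting $a$, the scheme $Y$ becomes $\operatorname{Spec}B[1/a]$ and lies in a standard chart of $\mathbb P^1$, where $\mathcal O(1)$ is trivial. Hence
$$\Lambda\subset\Lambda[1/a]=M_2(B[1/a]),\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
The subring $M=M_2(B)$ is also a finitely generated $B$-module, with $M[1/a]=\Lambda[1/a]$. So there are integers $1\le l\le m\le n$ such that
$$a^nM\subset a^m\Lambda\subset a^lM\subset a\Lambda .$$
For $i\le 0$, these inclusions of nonunital rings induce maps
$$K_i(a^nM)\xrightarrow{f}K_i(a^m\Lambda)\xrightarrow{g}K_i(a^lM)\xrightarrow{h}K_i(a\Lambda).$$
By (1), applied in $M$ and in $\Lambda$, both $gf$ and $hg$ are surjective, and they are bijective if $i<0$. Hence $g$ and $h$ are surjective, and $h$ is bijective if $i<0$.

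Finally, consider the commutative square
$$\begin{array}{ccc}K_i(a^lB)&\xrightarrow{\ \cong\ }&K_i(a^lM)\\ \downarrow&&\downarrow{\scriptstyle h}\\ K_i(aB)&\xrightarrow{\ \iota\ }&K_i(a\Lambda),\end{array}$$
whose top map comes from the corner inclusion. It shows that $\iota$ is surjective. For $i<0$ the left map is bijective by (1), so $\iota$ is bijective. ∎

## 4. Valuation rings

**Lemma 3.** *Let $V$ be a valuation ring and $r\geq0$. Then $K_0(V[x_1,\dots,x_r])=\mathbb Z$, and $K_i(V[x_1,\dots,x_r])=0$ for $i<0$.*

*Proof.* Let $L=V[x_1,\dots,x_r,y_1^{\pm1},\dots,y_n^{\pm1}]$ with $n\geq 0$. By (K3), it suffices to show that every finitely generated projective $L$-module $P$ has a finite resolution by free modules of finite rank.

Grade $R=V[z,x_1,\dots,x_r,y_1,\dots,y_n]$ by total degree, and put $w=zy_1\cdots y_n$. The degree-zero part $R[1/w]_0$ is isomorphic to $L$. The functor $N\mapsto N[1/w]_0$ is exact and takes graded free $R$-modules to free $L$-modules.

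Embed $P$ in some $L^k$, and multiply a finite set of generators by a power of $w$ to obtain homogeneous elements of $R^k$. They generate a graded submodule $N\subset R^k$ with $N[1/w]_0=P$. Each graded piece of $N$ is finitely generated and torsion-free over $V$, hence free. It remains to resolve $N$.

Let a bar denote reduction modulo the maximal ideal of $V$, so that $\bar R$ is a polynomial ring over a field. Lift a minimal set of homogeneous generators of $\bar N$ to get a map $Q\to N$, with $Q$ graded free of finite rank. This map is surjective, by Nakayama's lemma in each degree.

Let $N'$ be its kernel. In each degree the sequence $0\to N'\to Q\to N\to0$ splits over $V$. So the graded pieces of $N'$ are free of finite rank, and $\overline{N'}$ is the first syzygy module of $\bar N$. That module is finitely generated, and so is $N'$, again by Nakayama's lemma in each degree.

We can therefore repeat the construction with $N'$. This produces a resolution of $N$ that lifts the minimal graded free resolution of $\bar N$. By Hilbert's syzygy theorem it is finite. ∎

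## 5. The induction

**Proposition 4.** *Let $S$ be a noetherian scheme, and let $F$ be a presheaf of spectra on $S$-schemes with the following properties.*

* **(F1)** *$F$ is continuous, $F(\emptyset)=0$, and $F$ takes Nisnevich squares of noetherian schemes to homotopy cartesian squares.*
* **(F2)** *$F_i(X,X_{\rm red})=0$ for $i\le0$ and $X$ affine noetherian.*
* **(F3)** *For every basic square, the fibre of $F(X,Z)\to F(Y,E)$ is connective.*
* **(F4)** *$F_i(V)=0$ for $i\le0$ and every henselian valuation ring $V$ over $S$.*

*Then $F_i(X)=0$ for every noetherian $S$-scheme $X$ of dimension at most $d$ and every $i\le-d$.*

*Proof.* We use induction on $d\geq 0$. Fix $i\le-d$. We may assume that
$$F_i(T)=F_{i+1}(T)=0\quad\text{for every noetherian $S$-scheme $T$ with }\dim T<d. \tag{2}$$
For $d=0$ this says only that $F(\emptyset)=0$.

**Step 1.** *Let $X$ be noetherian of dimension at most $d$. A class $\gamma\in F_i(X)$ that vanishes on a Nisnevich cover is zero.*

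Let $W\subset X$ be a maximal open subset on which $\gamma$ vanishes. Suppose that $D=(X\setminus W)_{\rm red}$ is nonempty, and let $x$ be a generic point of $D$. Choose an étale map $U\to X$ with $U$ affine and $\gamma|_U=0$, and a point $u\in U$ over $x$ with the same residue field.

After shrinking $U$ around $u$, the map $U\times_XD\to D$ is an open immersion. Then $W$ and $U$ form a Nisnevich square over $W'=W\cup\operatorname{im}(U)$. By the Mayer–Vietoris sequence,
$$\gamma|_{W'}=\partial\varepsilon\quad\text{for some }\varepsilon\in F_{i+1}(U\times_XW).$$

As $U$ shrinks through affine neighbourhoods of $u$, the schemes $U\times_XW$ have limit $\operatorname{Spec}\mathcal O_{U,u}\times_XW$. This is an open subset of a local scheme of dimension at most $d$, and it omits the closed point. So it has dimension less than $d$.

By (2) and continuity, $\varepsilon$ vanishes after we shrink $U$ further. Then $\gamma$ vanishes on the corresponding $W'$, which contains both $W$ and $x$. This contradicts the maximality of $W$.

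The case $d=0$ now follows. By Step 1 we may take $X$ to be local, by (F2) we may take it to be the spectrum of a field, and then (F4) applies. From now on $d\geq1$, so $i<0$.

**Step 2.** *For a basic square with $\dim E<d$, the map $F_i(X)\to F_i(Y)\oplus F_i(Z)$ is injective.*

A class in the kernel lifts to an element of $F_i(X,Z)$ that is killed by the composite
$$F_i(X,Z)\to F_i(Y,E)\to F_i(Y).$$
The first map is injective by (F3). The second is injective because $F_{i+1}(E)=0$, by (2).

**Step 3.** *Reduction to a domain.*

Suppose that $\dim X\le d$ and that $\gamma\in F_i(X)$ is nonzero. We say that $\gamma$ *survives* in a ring over $X$ if its pullback to that ring is nonzero, and that it *dies* otherwise.

By Step 1, $\gamma$ survives in the coordinate ring $A$ of some affine open. Dividing by an ideal that is maximal among those modulo which $\gamma$ survives, we may assume that $\gamma$ dies in every proper quotient of $A$. By (F2), $A$ is reduced.

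Suppose that $A$ is not a domain. Let $I$ be a minimal prime and $J$ the intersection of the others. These are nonzero ideals with $I\cap J=0$. Also $\dim A/(I+J)<d$, since no minimal prime contains $I+J$. Step 2 then shows that $\gamma$ dies in $A$, a contradiction. So $A$ is a domain.

**Step 4.** *The class survives in a valuation ring.*

Let $\Omega$ be an algebraic closure of $\operatorname{Frac}A$. Every finitely generated $A$-subalgebra of $\Omega$ is a noetherian domain of dimension at most $d$, by the dimension inequality [Ma, Theorem 15.5].

By continuity, if $\gamma$ survives in each member of a chain of $A$-subalgebras of $\Omega$, then it survives in their union. Zorn's lemma gives an $A$-subalgebra $V\subset\Omega$ that is maximal among those in which $\gamma$ survives.

We claim that $V$ is a valuation ring. Otherwise there are nonzero $a,b\in V$ such that neither $t=b/a$ nor $1/t$ lies in $V$. By maximality, $\gamma$ dies in $V[t]$ and in $V[1/t]$. By continuity, it dies in $B[t]$ and in $B[1/t]$ for some finitely generated $A$-subalgebra $B\subset V$ containing $a$ and $b$.

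Consider the fraction square defined by $B$, $a$ and $b$. By Step 1, $\gamma$ vanishes on
$$Y=\operatorname{Spec}B[t]\cup\operatorname{Spec}B[1/t].$$
The schemes $Z$ and $E$ have dimension less than $d$, since each is cut out by the nonzero function $a$ in an integral scheme of dimension at most $d$. So $\gamma$ vanishes on $Z$ by (2), and it dies in $B$ by Step 2. Then it dies in $V$, a contradiction.

**Step 5.** *The ring $V$ is henselian.*

Let $\mathfrak m$ be its maximal ideal. We must show that for every étale $V$-algebra $C$, every $V$-algebra map $\varphi:C\to V/\mathfrak m$ lifts to $V$ [St, Tag 04GG].

Since $V$ is a normal domain, $C$ is a finite product of domains. Replace $C$ by the factor through which $\varphi$ passes. Then $C$ is a domain that contains $V$ and is algebraic over it, so we may assume that $V\subset C\subset\Omega$. It suffices to show that $C=V$.

Suppose not. Then $\gamma$ dies in $C$, by maximality. The field $V/\mathfrak m$ is the filtered colimit of the rings $V/aV$ with $a\in\mathfrak m$. As $C$ is finitely presented, $\varphi$ lifts to a map $C\to V/aV$ for some such $a$. The class $\gamma$ also dies in $V[1/a]$, which is either the zero ring or a subring of $\Omega$ strictly larger than $V$.

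By continuity, these data descend to a finitely generated $A$-subalgebra $B\subset V$ containing $a$. That is, there are an étale $B$-algebra $C_0$ and a $B$-algebra map $C_0\to B/aB$ such that $\gamma$ dies in $C_0$ and in $B[1/a]$. The schemes $\operatorname{Spec}C_0$ and $\operatorname{Spec}B[1/a]$ form a Nisnevich cover of $\operatorname{Spec}B$. By Step 1, $\gamma$ dies in $B$, a contradiction.

Thus $\gamma$ survives in a henselian valuation ring. This contradicts (F4), so $F_i(X)=0$. ∎

If (F4) holds for all valuation rings, then Step 5 can be omitted, and only Zariski covers are needed in Step 1. This is the case for parts (a) and (b).

## 6. Proof of the Theorem

The presheaf $K$ satisfies (F1) by (K1), (F2) by (K2), and (F3) by Lemma 2. These three properties pass to suspensions and to direct summands.

### Part (a)

Take $S=\operatorname{Spec}\mathbb Z$ and $F=\Sigma K$, so that $F_i=K_{i-1}$. Lemma 3 gives (F4), and Proposition 4 gives (a). ∎

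### Part (b)

Taking the product with $\mathbb A^r$ preserves Nisnevich squares and basic squares, and commutes with cofiltered limits and with reduction. So $T\mapsto K(\mathbb A^r_T)$ satisfies (F1)–(F3). The zero section gives a natural splitting
$$K(\mathbb A^r_T)\simeq K(T)\oplus F(T).$$
The summand $F$ inherits (F1)–(F3), and it satisfies (F4) by Lemma 3. Proposition 4 gives (b). ∎

### Part (c)

An *abstract blow-up square* is the cartesian square formed by a closed immersion $Z\to T$ and a proper map $Y\to T$ that is an isomorphism over $T\setminus Z$. Basic squares are examples, and so is the square with $Z=T_{\rm red}$ and $Y=\emptyset$. The cdh topology on $X$-schemes of finite type is generated by abstract blow-up squares and Nisnevich squares.

Let $K\to G=\mathbb H_{\rm cdh}(-,K)$ be the cdh-fibrant replacement on this site. By construction it induces isomorphisms on cdh sheaves of homotopy groups.

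Extend presheaves on this site to all $X$-schemes by continuity. The value on $T$ is the filtered colimit of the values on $T_0$, taken over the $X$-maps $T\to T_0$ with $T_0$ of finite type. By (K1) and noetherian approximation [St, Tag 09MV], the extension of $K$ is $K$ itself.

We use the following general facts.

* **(C1)** A cdh-fibrant presheaf vanishes on $\emptyset$ and takes Nisnevich squares and abstract blow-up squares to homotopy cartesian squares [Vo]. This persists for its extension to noetherian $X$-schemes, because such squares descend to a finite stage of a limit [EGA, 8.8.2, 8.10.5, 17.7.8].
* **(C2)** The cdh cohomological dimension of $X$ is at most $d$ [SV, Theorem 5.13 and Appendix]. Hence the descent spectral sequence
$$E_2^{p,q}=H^p_{\rm cdh}(X,a_{\rm cdh}K_{-q})\Longrightarrow G_{-p-q}(X)$$
converges strongly.
* **(C3)** A map of abelian presheaves becomes an isomorphism after cdh sheafification if and only if it is an isomorphism on every henselian valuation ring over $X$ [GK, Theorems 2.3 and 2.6]. (The base is separated in [GK], but the assertion is local on $X$.)

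Take $S=X$, and let $F$ be the fibre of $K\to G$. It satisfies (F1) because $K$ and $G$ do. By (C1), the fibres that occur in (F2) and (F3) vanish for $G$, so they are the same for $F$ as for $K$. By (C3), $F$ vanishes on henselian valuation rings.

Proposition 4 now gives $F_{-d}(X)=F_{-d-1}(X)=0$. Therefore
$$K_{-d}(X)\cong G_{-d}(X).$$

By Lemma 3 and (C3), we have $a_{\rm cdh}K_j=0$ for $j<0$ and $a_{\rm cdh}K_0=\mathbb Z$. So $E_2^{p,q}=0$ unless $p\le d$ and $q\le0$. The only possibly nonzero term with $p+q=d$ is $E_2^{d,0}$, and no nonzero differential enters or leaves it. Hence
$$G_{-d}(X)\cong H^d_{\rm cdh}(X,\mathbb Z).\qquad∎$$

### A further consequence

The proof in [CHSW] depends on the surjectivity of $H^d_{\rm Zar}(X,\mathcal O)\to H^d_{\rm cdh}(X,\mathcal O)$, which is their Theorem 6.1. We did not need it, but Proposition 4 proves it for every noetherian $X$ of dimension $d$.

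Let $F$ be the cofibre of $R\Gamma_{\rm Zar}(-,\mathcal O)\to R\Gamma_{\rm cdh}(-,\mathcal O)$. Properties (F1) and (F4) hold as in part (c). By (C1), the fibres in (F2) and (F3) are the suspensions of those for $R\Gamma_{\rm Zar}(-,\mathcal O)$.

The relative cohomology of $\mathcal O$ is concentrated in degree $0$ for every pair that occurs there. This is clear for affine pairs, and for the pair $(Y,E)$ of a fraction square it follows from $a\mathcal O_Y\cong\mathcal O_Y$ and Lemma 1. So (F2) and (F3) hold. Hence $F_{-d}(X)=0$, which gives the surjectivity.
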